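\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper, margin={1.2in}]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.}~}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFG}{\mathrm{ZFG}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Indiscernibles and end extensions\\ in set theory without power sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
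\maketitle

\begin{abstract}
\noindent Every model of $\PA$ has a proper elementary end extension, by the MacDowell--Specker theorem. By results of Kaufmann and Enayat, no consistent extension of $\mathrm{ZF}$ in the language $\{\in\}$ has this property. We show that the property can be recovered by giving up Power Set, and we determine the exact cost. Below, $\ZFC^-$ is $\ZFC$ with Collection and without Power Set, and $\Lambda$ is the Levy scheme, which asserts the existence of $\Sigma_n$-correct $n$-Mahlo cardinals.

\head{Theorem A.}\textit{There is a recursively axiomatized extension $\ZFG$ of $\ZFC^-+$ ``$V_{\omega+\omega}$ exists'' in the language $\{\in\}$, consistent relative to $\ZFC+\Lambda$, with the following property. Every model of $\ZFG$, of any cardinality, has a conservative elementary end extension with a cofinal set of indiscernible ordinals, of any prescribed nonempty order type without a last element.}

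\head{Corollary.}\textit{An unbounded class of indiscernibles can be added conservatively to $\ZFG$. Every $\omega$-nonstandard model of $\ZFG$ with an inductive partial satisfaction class carries such a class.}

\head{Theorem B.}\textit{If every model of a theory $T\supseteq\ZFC^-$ in the language $\{\in\}$ has an elementary end extension with a new ordinal, then $T$ proves that $L$ satisfies $\ZFC+\Lambda$. The sentences that $\ZFG$ proves to hold in $L$ are exactly the theorems of $\ZFC+\Lambda+V=L$.}
\end{abstract}

\sect{1.~INTRODUCTION}

Enayat \cite{PAI} showed that an unbounded class of indiscernibles, subject to full induction, can be added conservatively to $\PA$, and that a nonstandard model admits such a class exactly when it has an inductive partial satisfaction class. His starting point was the contrast with set theory, where the corresponding theory yields $n$-Mahlo cardinals \cite{ZFI}. Indiscernibles come for free in arithmetic because Ramsey's theorem holds for definable sets. The same fact lies behind the MacDowell--Specker theorem \cite{MS} and Gaifman's theory of definable types \cite{Gaifman}.

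The search for set-theoretic counterparts of these theorems has a long history (see \cite{Bogota,David}). Countable models of $\mathrm{ZF}$ have elementary end extensions \cite{KM}, and there are positive results, governed by $\Lambda$, for selected models and for enlarged languages \cite{Bogota,NFU}. For \emph{all} models of a theory in the language $\{\in\}$, the known results are negative. Kaufmann \cite[Theorem 4.2]{Kaufmann} proved that every consistent extension of $\ZFC$ has a model with no proper elementary end extension, and Enayat \cite[Theorem 5.18]{Dead} proved a stronger statement for $\mathrm{ZF}$. Enayat and Hamkins \cite{EH} showed that the definable Ramsey theorem fails in every model of $\ZFC$.

Since $\PA$ is bi-interpretable with finite set theory, one might blame the axiom of infinity. Theorem A shows that Infinity can be kept, together with Foundation, Choice, Separation, Collection and the first $\omega+\omega$ levels of the cumulative hierarchy. To our knowledge it gives the first theory of this kind to which the MacDowell--Specker theorem applies. The usual models of $\ZFC^-$ are of no help here, whatever large cardinals exist. An elementary end extension of $H(\mu^+)$ can add no subset of $\mu$, and so it adds no ordinal.

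Our model is the union of a chain $\N_0\subseteq\N_1\subseteq\cdots$ of models of $\ZFC$, each of which is definable in the union, though not uniformly. The chain behaves like the indiscernibles of \cite{PAI}: it satisfies an apartness scheme, so successive quantifiers can be bounded by successive members of the chain, as in \cite[Theorem 4.1]{PAI}. Hence each formula sees only a fixed part of the construction, and a later part can supply the homogeneous class that the formula calls for.

Several ideas are borrowed. Unions of models were used to build models of $\ZFC^-$ by Zarach \cite{Zarach} (see also \cite{GM}). Hiding a predicate behind alternating quantifiers goes back to Marker \cite{Marker} and, in forcing, to Harrington \cite{Harrington}. Forcings with unique generics are due to Jensen \cite{Jensen}; their products and tree iterations were studied in \cite{KL,FGK}. We need a highly closed forcing of this kind, which we build from the almost disjoint coding of Jensen and Solovay \cite{JS}.

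Section 2 contains preliminaries. Section 3 derives the model theory of $\ZFG$ from its axioms. Section 4 presents the forcing, and Section 5 constructs models of $\ZFG$. Theorem B is proved in Section 6.

\sect{2.~PRELIMINARIES}

\begin{center}\textbf{2.1.~Theories and models}\end{center}

\head{2.1.1.~Definition.}Unless we say otherwise, definitions may use parameters.

\head{(a)}$\ZFC^-$ consists of Extensionality, Pairing, Union, Infinity, Foundation, the schemes of Separation and Collection, and the statement that every set can be well-ordered. In $\ZFC^-(X)$ the schemes may mention a new predicate $X$.

\head{(b)}$\N'$ is an \textit{end extension} of its submodel $\N$ if no element of $N$ acquires new members in $\N'$. It is \textit{conservative} if every $\N'$-definable set meets $N$ in an $\N$-definable set. A theory has the \textit{MacDowell--Specker property} if each of its models has an elementary end extension with a new ordinal.

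\head{(c)}$\Lambda$ consists of the sentences ``there is an $n$-Mahlo $\kappa$ with $V_\kappa\prec_{\Sigma_n}V$'', for $n\in\omega$. This scheme relativizes to $L$.

\head{(d)}$S$ is an \textit{inductive partial satisfaction class} on $\N$ if it obeys Tarski's conditions for standard formulae and $(\N,S)\models\ZFC^-(S)$.

\medskip
A \textit{ranked tree} is a tree together with an order-preserving map onto a linear order with no last element, which maps the predecessors of each node onto the predecessors of its rank. A \textit{branch} is a chain that meets every level. The next result was proved by Rubin under $\diamondsuit$ and by Shelah \cite{Shelah} in $\ZFC$ (see also \cite{Dead}).

\head{2.1.2.~Theorem.}\textit{Every consistent theory in a countable language has a model in which every branch of every definable ranked tree is definable.}

\begin{center}\textbf{2.2.~Weak compactness}\end{center}

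\head{2.2.1.~Definition.}$\GBC$ is G\"odel--Bernays class theory with global choice. $\WC$ (``$\Ord$ is weakly compact'') says that every tree of height $\Ord$ whose levels are sets has a branch. An unbounded class $H\subseteq\Ord$ is \textit{cohesive} for $Z\subseteq\Ord$ if one of $H\cap Z$ and $H\setminus Z$ is bounded. It is cohesive for $R\subseteq V\times\Ord$ if it is cohesive for every section $R_x$.

\head{2.2.2.~Theorem.}(Enayat \cite{NFU}; see also \cite{ZFI}) \textit{The consequences of $\GBC+\WC$ in the language $\{\in\}$ are exactly the theorems of $\ZFC+\Lambda$.}

\medskip
The following lemma is a class version of familiar facts about weakly compact cardinals.

\head{2.2.3.~Lemma.}\textit{Assume $\GBC+\WC$ and that every set is constructible.}

\head{(a)}\textit{Every class $R\subseteq V\times\Ord$ has a cohesive class.}

\head{(b)}\textit{Let $\langle g_x:x\in V\rangle$ be a class family of functions on $\Ord$ with $g_x(\alpha)<\alpha$ for $\alpha>0$ and $g_x(0)=0$. There is an unbounded class of inaccessible cardinals on which each $g_x$ is eventually constant.}

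\pf (a) Identify $V$ with $\Ord$. Consider the tree of those $\sigma:\beta\to2$ that are equal to the characteristic function of $\{i<\beta:R(i,\alpha)\}$ for unboundedly many $\alpha$. It has nodes of every length, by Power Set and Collection. Given a branch, choose increasing ordinals $\alpha_\beta$ such that $\alpha_\beta$ realizes its node of length $\beta$.

(b) Add to the family the following functions, with value $0$ where they are undefined: the cofinality of $\alpha$, if it is less than $\alpha$; for each $i$, the $i$-th term of the $<_L$-least cofinal sequence in $\alpha$ of length $\mathrm{cf}(\alpha)$; and the largest cardinal below $\alpha$. Let $h$ range over finite compositions of members of the family, including the identity. Let $H_0$ be cohesive for all the classes $\{\alpha:h(\alpha)=\beta\}$. Call $h$ \textit{large} if it is not eventually constant on $H_0$. A large $h$ tends to infinity on $H_0$, by Collection.

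There is a large $h$ such that no $g_x\circ h$ is large. Otherwise we could choose large functions $h_0=\mathrm{id}$ and $h_{n+1}=g_{x_n}\circ h_n$. Some $\alpha$ would then have $h_n(\alpha)>0$ for all $n$, giving a descending sequence of ordinals.

For this $h$, each $g_x$ is eventually constant on $H=h[H_0]$. If unboundedly many members of $H$ were not regular, two of them would have the same cofinal sequence. If unboundedly many were successor cardinals, two would have the same predecessor. So a tail of $H$ consists of inaccessibles.\qed

\begin{center}\textbf{2.3.~Easton products}\end{center}

In this subsection and in Section 5, $(\M,\X)$ is a countable model of $\GBC+\WC$ with $\M\models V=L$. It need not be $\omega$-standard. In $\M$, put
\[
\lambda_\alpha=\aleph_{\omega\cdot(1+\alpha)+2}.
\]
Suppose that $\langle\QQ_\alpha:\alpha\in\Ord\rangle\in\X$, where $\QQ_\alpha$ is ${<}\lambda_\alpha$-closed and has size at most $\lambda_\alpha^+$. We call $\alpha$ a \textit{site}. The \textit{Easton product} $\PP$ consists of the set functions $p$ with $p(\alpha)\in\QQ_\alpha$ such that $\mathrm{dom}(p)\cap\kappa$ is bounded in $\kappa$ for every inaccessible $\kappa$. Then $\PP\cong\PP^{<\alpha}\times\PP^{\geq\alpha}$, where $|\PP^{<\alpha}|<\lambda_\alpha$ and $\PP^{\geq\alpha}$ is ${<}\lambda_\alpha$-closed. A filter is \textit{generic} if it meets every dense class in $\X$. We use the following standard facts (see \cite[Chapter 2]{Friedman}).

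\head{2.3.1.~Proposition.}\textit{For each formula, with class names allowed, the forcing relation of $\PP$ is in $\X$ and satisfies the truth lemma. If $G$ is generic, then $(\M[G],\X[G])\models\GBC$, and every subset of $\lambda_\alpha$ in $\M[G]$ lies in $\M[G^{<\alpha+1}]$. No bounded subsets of $\lambda_0$ are added.}

\head{2.3.2.~Lemma.}\textit{Let $G$ be generic, and let $R\subseteq M[G]\times\Ord$ and $Y\subseteq\Ord$ be in $\X[G]$, with $Y$ unbounded. Some unbounded $H\subseteq Y$ in $\X[G]$ is cohesive for $R$.}

\pf By enumerating $Y$ we may assume that $Y=\Ord$. Fix a class name $\dot R$. For inaccessible $\alpha$ we have $\PP^{<\alpha}\subseteq L_\alpha$. A descending sequence of length $\alpha<\lambda_\alpha$ therefore gives $q_\alpha\in\PP^{\geq\alpha}$ with this property: for each name $\tau\in L_\alpha$ and each $r\in\PP^{<\alpha}$, there is $r'\leq r$ in $\PP^{<\alpha}$ such that $r'\cup q_\alpha$ decides $\dot R(\tau,\check\alpha)$. Let $g_{\tau,r}(\alpha)<\alpha$ be the position in $<_L$ of the least pair $(r',i)$ such that $r'$ is as above and $i$ is the truth value decided. Give $g_{\tau,r}$ the value $0$ where this does not apply. Take $H_0$ as in Lemma 2.2.3(b) for these functions.

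By density, $H=\{\alpha\in H_0:q_\alpha\in G\}$ is unbounded. Fix $\tau$. The conditions $r'$ for which $r'\cup q_\alpha$ decides $\dot R(\tau,\check\alpha)$ in the same way for all large $\alpha\in H_0$ form a dense class. One of them is in $G$, so $H$ is cohesive for $R_{\tau^G}$.\qed

\sect{3.~THE BASICS OF ZFG}

Let $\langle\varphi_n(x,z,y):n\in\omega\rangle$ be a recursive list of all $\in$-formulae whose free variables are among $x,z,y$. In Section 5 we specify recursive sequences of $\in$-formulae $\eta_n(x)$ and $\chi_n(x,z,w)$. The results of this section hold for any such sequences.

\head{3.1.~Definition.}$\ZFG$ (G for Gaifman) consists of $\ZFC^-$, the sentence ``$V_{\omega+\omega}$ exists'', and the following sentences for each $n\in\omega$.

\medskip\noindent$(1_n)$ $\eta_n$ defines an unbounded class $H_n$ of ordinals, and $H_{n+1}\subseteq H_n$.

\medskip\noindent$(2_n)$ For all $z$ and $y$, $H_n$ is cohesive for $\{\alpha:\varphi_n(\alpha,z,y)\}$.

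\medskip\noindent$(3_n)$ For all $y$, if $\forall\alpha\,\exists z\,\varphi_n(\alpha,z,y)$, then there is $w$ such that $\chi_n(\cdot,\cdot,w)$ defines a function $f$ on $\Ord$ with $\forall\alpha\,\varphi_n(\alpha,f(\alpha),y)$.

\medskip
In a model of $\ZFG$, the definable classes of ordinals that contain a tail of some $H_n$ form an ultrafilter on the definable classes of ordinals. Write $\U\alpha\,\psi(\alpha,\bar a)$ if $\{\alpha:\psi(\alpha,\bar a)\}$ belongs to it. By $(2_n)$, a single $n$ serves for all $\bar a$, so $\U\alpha\,\psi$ is a first order formula. Collection then gives, for every set $b$,
\[
\forall x\in b\ \U\alpha\,\psi\ \leftrightarrow\ \U\alpha\,\forall x\in b\ \psi,
\qquad
\exists x\in b\ \U\alpha\,\psi\ \leftrightarrow\ \U\alpha\,\exists x\in b\ \psi.
\tag{$*$}
\]
We abbreviate $\U\alpha_1\cdots\U\alpha_r$ by $\U\bar\alpha$. The next proof is Gaifman's iterated ultrapower construction \cite{Gaifman}, with $(3_n)$ in place of Skolem functions.

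\head{3.2.~Theorem.}\textit{Let $\N\models\ZFG$ be of any cardinality, and let $J$ be a nonempty linear order. There is a conservative elementary end extension $\N_J$ of $\N$ with an increasing family $\langle c_j:j\in J\rangle$ of new ordinals such that:}

\head{(a)}\textit{The $c_j$ are indiscernible over $N$. They are cofinal in the ordinals of $\N_J$ if $J$ has no last element.}

\head{(b)}\textit{Each automorphism of $J$ extends to an automorphism of $\N_J$ that fixes $N$ pointwise. For the shift of $J=\mathbb{Z}$, the fixed point set is exactly $N$.}

\pf Consider pairs $(f,\bar\jmath)$, where $\bar\jmath$ is an increasing $r$-tuple from $J$ and $f:\Ord^r\to N$ is definable. Given two pairs, add dummy variables so that they have the same $\bar\jmath$. Declare that $(f,\bar\jmath)$ equals $(g,\bar\jmath)$ if $\U\bar\alpha\,(f(\bar\alpha)=g(\bar\alpha))$, and define membership in the same way. Let $\N_J$ be the quotient, with $N$ embedded by constant functions, and let $c_j=[\mathrm{id},j]$. \L o\'s's theorem holds by induction on formulae. In the existential step, identify $\Ord^r$ with $\Ord$ by G\"odel pairing, and apply the appropriate $(3_n)$ to choose a witness whenever there is one. So $\N\prec\N_J$.

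If $[f,\bar\jmath]\in b$ with $b\in N$, then $r$ applications of $(*)$ give $x\in b$ with $[f,\bar\jmath]=x$. Thus $\N_J$ is an end extension. It is conservative because $\psi(a,[f,\bar\jmath])$ holds in $\N_J$ iff $\U\bar\alpha\,\psi(a,f(\bar\alpha))$ holds in $\N$. This criterion does not depend on $\bar\jmath$, which gives indiscernibility and the extension of automorphisms. Every ordinal $[f,\bar\jmath]$ is below $c_j$ when $j$ is above $\bar\jmath$.

Finally, if the shift fixes $[f,\bar\jmath]$, then so does a power of the shift that moves $\bar\jmath$ entirely above itself. Hence $\U\bar\alpha\,\U\bar\beta\,(f(\bar\alpha)=f(\bar\beta))$. Choose $\bar\alpha$ in $\N$ with $\U\bar\beta\,(f(\bar\alpha)=f(\bar\beta))$. Then $[f,\bar\jmath]=f(\bar\alpha)\in N$.\qed

\head{3.3.~Definition.}$\mathrm{ZFGI}$ is $\ZFG+\ZFC^-(I)$, together with the statement that $I$ is an unbounded class of ordinals and the scheme saying that $I$ is a class of order indiscernibles for $\in$-formulae.

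\medskip
The following is the counterpart of Theorem 3.3(a), and of one direction of Theorem 4.6, in \cite{PAI}.

\head{3.4.~Corollary.}\textbf{(a)} \textit{Each finite subtheory of $\mathrm{ZFGI}$ is interpreted in $\ZFG$ by a definition of $I$ alone. Hence $\mathrm{ZFGI}$ is conservative over $\ZFG$.}

\head{(b)}\textit{Every $\omega$-nonstandard model of $\ZFG$ with an inductive partial satisfaction class expands to a model of $\mathrm{ZFGI}$.}

\pf (a) Given $\psi(x_1,\dots,x_r)$, let $\psi_i(x_1,\dots,x_i)$ be $\U x_{i+1}\cdots\U x_r\,\psi$. Recursively let $h_\beta$ be the least ordinal above all earlier terms such that $\psi_{i+1}(\bar y,h_\beta)\leftrightarrow\psi_i(\bar y)$ for all $i<r$ and all $i$-tuples $\bar y$ of earlier terms. It exists by $(*)$. On increasing tuples from $\{h_\beta:\beta\in\Ord\}$, $\psi$ has the truth value of $\psi_0$. Finitely many formulae can be treated at once.

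(b) Let $S$ be the satisfaction class. Consider the assertion that, for some formula $\theta$, the class $\{\alpha:\theta(\alpha)\in S\}$ is unbounded and, according to $S$, indiscernible for the formulae with codes below $n$. By (a) it holds for every standard $n$. By overspill it holds for a nonstandard $n$, and the resulting class serves as $I$.\qed

\sect{4.~A FORCING WITH UNIQUE GENERICS}

In this section we work in $\ZFC$ with an uncountable $\lambda$ such that $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. We shall attach a generic subset of $\lambda$ to each node of a tree, so that the tree can be defined in the extension although its nodes remain interchangeable.

\head{4.1.~Definition.}A \textit{label} is an element of $\omega\times\lambda$. A \textit{forest} is a tree with possibly many minimal nodes, in which each node has finitely many predecessors and carries a label. Subforests are closed downwards. A \textit{string of length} $\beta\leq\lambda$ is a nonempty finite sequence
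\[
z=\langle(\ell_0,d_0),\dots,(\ell_n,d_n)\rangle,
\]
where the $\ell_i$ are labels and $d_i\in2^\beta$. Its \textit{last row} is $d_n$, and $z\res\gamma$ is obtained by restricting each $d_i$ to $\gamma$. The \textit{position} of a string of length $\beta+1$ is $\beta$.

A \textit{system} consists of clubs $C_\xi\subseteq\lambda$ and sets $B_\xi$ of strings, for $\xi<\lambda^+$, such that:
\begin{itemize}
\item $C_\xi\setminus C_\delta$ is bounded in $\lambda$ whenever $\delta<\xi$;
\item each $z\in B_\xi$ has a position $\beta\in C_\xi\setminus C_{\xi+1}$, and its last row has value $1$ at $\beta$.
\end{itemize}

\head{4.2.~Definition.}Fix a system and a forest $t$ with $|t|\leq\lambda$. A condition $p\in\QQ(t)$ consists of a \textit{length} $\gamma_p<\lambda$, a subforest $t_p\subseteq t$ of size less than $\lambda$, functions $p_v\in2^{\gamma_p}$ for $v\in t_p$, and a set $a_p\subseteq\lambda^+$ of size less than $\lambda$, whose members are called \textit{promises}. For $v\in t_p$, let $c^p_v$ be the string that lists the pairs (label of $u$, $p_u$) for the nodes $u$ up to and including $v$. We put $q\leq p$ if $\gamma_q\geq\gamma_p$, $t_q\supseteq t_p$, $a_q\supseteq a_p$, $q_v\supseteq p_v$ for $v\in t_p$, and
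\[
c^q_v\res(\beta+1)\notin B_\xi\qquad\text{whenever }v\in t_p,\ \xi\in a_p,\ \gamma_p\leq\beta<\gamma_q.
\]

The poset $\QQ(t)$ is ${<}\lambda$-closed and has size $\lambda^+$. Conditions that differ only in their promises are compatible. So $\A\times\QQ(t)$ has the $\lambda^+$-chain condition whenever $|\A|<\lambda$, and it preserves the regularity of $\lambda$. Extending all the $p_v$ by zeros always gives a stronger condition. It follows that, for a subforest $s\subseteq t$, restriction to $s$ is a projection and $\QQ(s)$ is a complete subposet of $\QQ(t)$. Isomorphisms of labelled forests induce isomorphisms of the posets.

A generic filter gives a string $y_v$ of length $\lambda$ for each $v\in t$. In any extension, call a string $y$ of length $\lambda$ \textit{certified} if:

\medskip\noindent(C1) $y\res\beta$ is in the ground model for all $\beta<\lambda$;

\medskip\noindent(C2) for each $\xi$, the last row of $y$ has value $1$ at unboundedly many points of $C_\xi$;

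\medskip\noindent(C3) for each $\xi$, $y\res(\beta+1)\notin B_\xi$ for all large $\beta<\lambda$.

\head{4.3.~Theorem.}\textit{There is a system such that, for every poset $\A$ of size less than $\lambda$ and every forest $t$ of size at most $\lambda$, the poset $\A\times\QQ(t)$ forces that the $y_v$ are pairwise distinct and are the only certified strings, each of them being certified.}

\pf For any system, $y_v$ satisfies (C1) by closure and (C3) by adding promises. Suppose $v\in t_p$ and $\xi<\lambda^+$. Choose a large $\beta$ in the club $C_\xi\cap\bigcap_{\delta\in a_p}C_{\delta+1}$. We may extend $p$ by zeros, except for a $1$ at $\beta$ in the row of $v$. This proves (C2) and the distinctness of the $y_v$. It remains to choose the system so that nothing else is certified.

\medskip\noindent\textit{The construction.} A \textit{challenge} is a triple $(\A,t,D)$. Here $\A$ is a poset on an ordinal below $\lambda$, $t$ is a forest on a subset of $\lambda$, and $D$ is a set of at most $\lambda$ pairs $((r,q),z)$, where $(r,q)\in\A\times\QQ(t)$ and $z$ is a string with a position. The underlying set of $\QQ(t)$ does not depend on the system. So we can list the challenges in advance in order type $\lambda^+$, each one cofinally often.

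Let $C_0=\lambda$. At limit $\delta$, let $C_\delta$ be a club that is almost contained in all earlier ones. Suppose $C_\delta$ and $\langle B_\xi:\xi<\delta\rangle$ are given, and let $(\A,t,D)$ be the $\delta$-th challenge. Let $\QQ_\delta(t)$ consist of the conditions whose promises are below $\delta$. Its ordering is already determined. If $D$ mentions a condition outside $\QQ_\delta(t)$, put $B_\delta=\varnothing$ and $C_{\delta+1}=C_\delta$.

Otherwise list $\A\times\QQ_\delta(t)$ as $\langle(r_i,p_i):i<\lambda\rangle$, with each element occurring cofinally often. We define a continuous increasing sequence $\langle\rho_i:i<\lambda\rangle$, starting with $\rho_0=0$. At step $i$, if $\gamma_{p_i}\leq\rho_i$, extend $p_i$ by zeros to a condition $p_i'$ of length $\rho_i+1$. Then search for $(r,q)\leq(r_i,p_i')$ in $\A\times\QQ_\delta(t)$ and a string $z$ with position $\beta$ such that:

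\medskip\noindent(i) $\beta\in C_\delta$, $\rho_i<\beta<\gamma_q$, and the last row of $z$ has value $1$ at $\beta$;

\medskip\noindent(ii) $(r,q)$ extends a condition that is paired with $z$ in $D$;

\medskip\noindent(iii) $z\neq c^q_v\res(\beta+1)$ for every $v\in t_{p_i}$.

\medskip\noindent If the search succeeds, choose one solution, put its $z$ into $B_\delta$, and let $\rho_{i+1}=\gamma_q$. In all other cases let $\rho_{i+1}=\rho_i+1$. Finally, put $C_{\delta+1}=C_\delta\cap\{\rho_i:i<\lambda\}$. This defines a system.

\medskip\noindent\textit{The verification.} We may assume that $\A$ and $t$ have the form required of a challenge. Suppose $(r^0,p^0)$ forces that $\dot y$ is certified and differs from every $y_v$. For each $\beta<\lambda$, take a maximal antichain below $(r^0,p^0)$ that decides $\dot y\res(\beta+1)$, using (C1). Let $D$ pair its members with the values they decide, for all $\beta$. Choose a stage $\delta$ at which $(\A,t,D)$ is listed, above all the promises in $D$ and in $p^0$. We show that $(r^0,p^0)$ forces (C3) to fail for $\xi=\delta$.

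Let $(r,p)\leq(r^0,p^0)$, and let $p^-$ be obtained from $p$ by discarding the promises $\geq\delta$. Then $(r,p^-)\leq(r^0,p^0)$. There are arbitrarily large $i$ such that $(r_i,p_i)=(r,p^-)$, $\gamma_p\leq\rho_i$, and
\[
C_\xi\setminus\rho_i\subseteq C_{\delta+1}\quad\text{for all }\xi\in a_p\text{ with }\xi>\delta.
\]
The search succeeds at such a step. Indeed, in a generic extension containing $(r,p_i')$, the string $y$ differs from each of the fewer than $\lambda$ strings $y_v$ with $v\in t_p$. By (C2) and regularity there is $\beta\in C_\delta$ above $\rho_i$ such that the last row of $y$ has value $1$ at $\beta$, and $z=y\res(\beta+1)$ differs from all these $y_v\res(\beta+1)$. A sufficiently strong condition in the generic filter, with its promises $\geq\delta$ discarded, satisfies (i)--(iii).

Let $(r^*,q)$ and $z$ be the solution chosen at step $i$. Obtain $q^+$ from $q$ by adding the promises of $p$. Clearly $q^+\leq q$. To see that $q^+\leq p$, let $v\in t_p$, $\xi\in a_p$ and $\gamma_p\leq\beta'<\gamma_q$. We must check that $c_v^q\res(\beta'+1)\notin B_\xi$. If $\beta'\leq\rho_i$, this holds because $q_v(\beta')=0$. Otherwise $\rho_i<\beta'<\rho_{i+1}$, and there are three cases.
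\begin{itemize}
\item If $\xi<\delta$, use $q\leq p_i'$.
\item If $\xi=\delta$, the only member of $B_\delta$ with position in this interval is $z$, and (iii) applies.
\item If $\xi>\delta$, then $C_\xi$ misses the interval, so no member of $B_\xi$ has position $\beta'$.
\end{itemize}
Thus $(r^*,q^+)$ extends $(r,p)$, and by (ii) it forces that $z\in B_\delta$ is a restriction of $\dot y$. The position of $z$ exceeds $\rho_i$, which can be taken as large as we like. This contradicts (C3).\qed

\sect{5.~MAIN RESULTS}

Fix $(\M,\X)$ as in Section 2.3. At each site $\alpha$ we use the $<_L$-least system for $\lambda_\alpha$ that satisfies Theorem 4.3. Finite sequences and labels are understood in the sense of $\M$, whereas the indices $j,k,m$ are standard. Let $A_0,A_1,\dots$ be classes of ordinals in $\X$. They are arbitrary until Theorem 5.8.

\head{5.1.~Definition.}We define trees $T^\alpha_0\subseteq T^\alpha_1\subseteq\cdots$, each of size at most $\lambda_\alpha$. Their nodes are finite sequences of \textit{steps}. A step consists of a label $(h,\nu)\in\omega\times\lambda_\alpha$, a status (\textit{active} or \textit{passive}), a \textit{stage} in $\omega$, and an \textit{index} below $\lambda_\alpha$. We call $h$ the \textit{grade}. A nonempty node has the label, grade and status of its last step.

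The tree $T_0^\alpha$ contains only the root, that is, the empty sequence. Suppose $T^\alpha_h$ is defined for $h\leq k$, and let $e^\alpha_h$ be the $<_L$-least injection of $T^\alpha_h$ into $\lambda_\alpha\setminus\{0,1\}$. A step of stage $k+1$ with label $(h,\nu)$ is \textit{allowed after} $v$ if either it is passive and $h\geq1$, or it is active, $h\leq k$, and one of the following holds:

\medskip\noindent(a) $\nu=0$, and $v$ is passive of grade $h+1$;

\medskip\noindent(b) $\nu=1$, $v$ is the root, and $\alpha\in A_h$;

\medskip\noindent(c) $v\in T^\alpha_h$ and $\nu=e^\alpha_h(v)$.

\medskip\noindent The nodes of $T^\alpha_{k+1}$ are obtained from those of $T^\alpha_k$ by successively appending finitely many (possibly no) allowed steps of stage $k+1$. Let $T_k$ be the disjoint union of the $T^\alpha_k$. It belongs to $\X$ and depends only on $A_0,\dots,A_{k-1}$.

\medskip
The forcing will see the labels, but not the status, stage or index of a step. Clause (a) lets the status of a node of grade $h$ be recovered with about $h$ quantifier alternations. At that level of complexity, clause (b) codes $A_h$ and clause (c) names the nodes of $T_h$.

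\head{5.2.~Definition.}Let $s\subseteq T_k$ be downward closed and belong to $\X$. We write $\PP(s)$ for the Easton product, over the sites met by $s$, of the posets $\QQ(s^\alpha)$, where $s^\alpha$ is the forest of nonroot nodes of $s$ at site $\alpha$. Let $\PP_k=\PP(T_k)$. Restriction is a projection of $\PP_k$ onto $\PP(s)$. Since $\X$ is countable, each generic $G_k\subseteq\PP_k$ therefore extends to a generic $G_{k+1}\subseteq\PP_{k+1}$ with $G_{k+1}\cap\PP_k=G_k$. Fix any such sequence, and put
\[
\PP=\bigcup_k\PP_k,\qquad G=\bigcup_kG_k,\qquad\N_k=\M[G_k],\qquad\N=\bigcup_k\N_k.
\]
A \textit{name} is a $\PP_k$-name in $\M$ for some $k$.

For an ordinal $\theta$ and $m\geq k$, the \textit{layer} $S=T(\theta,m,k)$ agrees with $T_m$ at the sites below $\theta$ and with $T_k$ at all other sites. Its \textit{rank} is $k$. We write $S^+=T(\theta,m+1,k+1)$, we write $S^{+i}$ for the $i$-th iterate of this operation, and we put $\N[S]=\M[G\cap\PP(S)]$. In particular, $T_k$ is a layer of rank $k$.

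A \textit{piece} is a set of $\M$ that is a downward closed subset of some $T_k$. An isomorphism $\pi:s\to s'$ of pieces is a bijection in $\M$ that preserves sites, labels and the tree order. It acts on $\PP(s)$ and on $\PP(s)$-names. We call $\pi$ \textit{$j$-faithful} if it preserves the status of all nodes of grade at most $j$, and $\pi(v)=v$ whenever $v$ or $\pi(v)$ is in $T_j$.

\head{5.3.~Lemma.}\textit{Let $S$ be a layer of rank at least $j$, and let $\pi:s\to s'$ be $(j+1)$-faithful. Suppose that $s'\subseteq S^+$, and that at each site $\alpha$ fewer than $\lambda_\alpha$ nodes of $s'$ lie outside $S$. Then for every piece $t\supseteq s$, the map $\pi$ extends to a $j$-faithful isomorphism of $t$ onto a piece contained in $S^+$.}

\pf Work in $\M$, and define $\pi(u)$ for $u\in t\setminus s$ by recursion on the length of $u$. If $u\in T_j$, put $\pi(u)=u$. The parent of such a $u$ is also fixed, and $u\notin s'$ by faithfulness.

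Otherwise let $v$ be the parent of $u$, and obtain $\pi(u)$ by appending to $\pi(v)$ a step with the label $(h,\nu)$ of $u$. Make this step active if $u$ is active and $h\leq j$, and passive otherwise. Give it the highest stage of $S^+$ at this site. Use distinct indices for distinct $u$, avoiding the indices of the steps of that stage that occur in $s'$. This is possible because $t$ has at most $\lambda_\alpha$ nodes at site $\alpha$, and fewer than $\lambda_\alpha$ indices have to be avoided.

We check that the new step is allowed. If it is passive, then $h\geq1$, since nodes of grade $0$ are active. If it is active, then $h\leq j$, and $u$ satisfies one of the clauses of Definition 5.1. In case (a), $v$ is passive of grade $h+1\leq j+1$. So is $\pi(v)$, by faithfulness if $v\in s$ and by construction otherwise. In cases (b) and (c) we have $v\in T_j$, so $\pi(v)=v$. Finally, the new step has stage greater than $j$, so $\pi(u)\notin T_j$. The extension is therefore $j$-faithful.\qed

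We take $\neg$, $\wedge$ and $\exists$ as primitive. Let $d(\varphi)$ be the nesting depth of $\neg$ and $\exists$ in $\varphi$. Define $p\Vdash\varphi(\bar\tau)$ externally, for $p\in\PP$ and names $\bar\tau$, as follows. For atomic $\varphi$ use the forcing relation of $\PP(s)$, where $s$ is any piece supporting $p$ and $\bar\tau$. The choice of $s$ is immaterial, since the inclusions between these posets are complete. A condition forces a conjunction if it forces both conjuncts. It forces $\neg\varphi$ if no stronger condition in $\PP$ forces $\varphi$. It forces $\exists x\,\varphi(x)$ if it forces $\varphi(\sigma)$ for some name $\sigma$.

\head{5.4.~Lemma.}\textbf{(a)} \textit{If $\pi:s\to s'$ is $d(\varphi)$-faithful and $s$ supports $p$ and $\bar\tau$, then $p\Vdash\varphi(\bar\tau)$ iff $\pi p\Vdash\varphi(\pi\bar\tau)$.}

\head{(b)}\textit{Let $S$ be a layer of rank at least $d(\varphi)$, let $\bar\tau$ be $\PP(S)$-names, and let $p\in\PP(S^+)$. If $q\leq p$ and $q\Vdash\varphi(\sigma,\bar\tau)$, then $q'\Vdash\varphi(\sigma',\bar\tau)$ for some $q'\leq p$ in $\PP(S^+)$ and some $\PP(S^+)$-name $\sigma'$. If $q=p$, we can take $q'=p$.}

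\head{(c)}\textit{For each $\varphi$ and $k$, the restriction of the relation $p\Vdash\varphi(\bar\tau)$ to $\PP_k$ and its names is in $\X$.}

\head{(d)}\textit{$\N\models\varphi(\bar\tau^G)$ iff some $p\in G$ forces $\varphi(\bar\tau)$.}

\pf (a) Use induction on $\varphi$. The atomic and conjunction cases are immediate. In the other two cases, the stronger condition or the witnessing name is supported by a piece $t\supseteq s$. Lemma 5.3, applied to a sufficiently large $T_k$, extends $\pi$ to $t$ at the cost of one degree of faithfulness. The inductive hypothesis now gives one direction. For the other, use $\pi^{-1}$.

(b) Let $s$ be the least piece supporting $p$ and $\bar\tau$. Its nodes outside $S$ all come from $p$, so there are fewer than $\lambda_\alpha$ of them at site $\alpha$. By Lemma 5.3, the identity on $s$ extends to a $d(\varphi)$-faithful map into $S^+$ on a piece that also supports $q$ and $\sigma$. Apply (a).

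(c) Use induction on $\varphi$. We may assume that $k\geq d(\varphi)$. By (b), the quantifiers in the clauses for $\neg$ and $\exists$ can be restricted to $\PP_{k+1}$ and its names.

(d) Use induction on $\varphi$. Only negation needs comment. Suppose $\bar\tau$ are $\PP_k$-names with $k\geq d(\varphi)$. By (b) and (c), the conditions in $\PP_{k+1}$ that force $\varphi(\bar\tau)$ or $\neg\varphi(\bar\tau)$ form a dense class in $\X$. So $G$ contains one of them.\qed

\head{5.5.~Theorem.}(Apartness) \textit{Let $S$ be a layer of rank at least $d(\varphi)$, and let $\bar a\in\N[S]$. If $\N\models\exists x\,\varphi(x,\bar a)$, then $\N\models\varphi(b,\bar a)$ for some $b\in\N[S^+]$.}

\pf Take $\PP(S)$-names $\bar\tau$ for $\bar a$. Consider the conditions in $\PP(S^+)$ that either force $\neg\exists x\,\varphi(x,\bar\tau)$, or force $\varphi(\sigma,\bar\tau)$ for some $\PP(S^+)$-name $\sigma$. By Lemma 5.4(b,c) they form a dense class in $\X$, so one of them is in $G$. By Lemma 5.4(d) it is of the second kind.\qed

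Let $S$ have rank at least $d=d(\varphi)$. Obtain $\varphi^*$ from $\varphi$ by restricting each quantifier at the $i$-th level of quantifier nesting to $\N[S^{+i}]$. Induction on $\varphi$ gives the following analogue of the claim in the proof of \cite[Theorem 4.1]{PAI}:
\[
\N\models\varphi(\bar a)\quad\text{iff}\quad\N[S^{+d}]\models\varphi^*(\bar a),\qquad\text{for all }\bar a\in\N[S].
\tag{$\nabla$}
\]

\head{5.6.~Corollary.}\textit{$\N\models\ZFC^-+$ ``$V_{\omega+\omega}$ exists'', and $L^{\N}=\M$.}

\pf The model $\N$ is the union of a chain of models of $\ZFC$, each transitive in the next, which have the same ordinals, the same $L$ and the same $V_{\omega+\omega}$. So only the two schemes need checking. By $(\nabla)$, if $k$ is large and the parameters are in $\N_k$, then the restriction to $\N_k$ of a given $\N$-definable relation belongs to $\X[G_{k+d}]$ for some $d$. Separation follows from $\GBC$ in $(\N_{k+d},\X[G_{k+d}])$. For Collection, first confine the witnesses to $\N_{k+1}$ by Theorem 5.5, and then argue in the same way.\qed

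\head{5.7.~Lemma.}\textit{The classes $A_k$, $\PP_k$ and $G_k$ are definable in $\N$ without parameters. The defining formulae can be computed from $k$, and they depend on none of the choices made above.}

\pf The systems are definable in $L$, so $\N$ can define the certified strings at each site $\alpha$. Such a string lies in some $\M[G_m^{<\alpha+1}]$, by Proposition 2.3.1. Apply Theorem 4.3 with $\A=\PP_m^{<\alpha}$. It follows that the certified strings in $\N$ are exactly the $y_v$, for nonroot $v\in\bigcup_mT^\alpha_m$, and that these are distinct. The label of $v$ and the parent relation can be read from the strings. We identify $v$ with $y_v$, and the root with the empty sequence.

All nodes of grade $0$ are active. For standard $h$, a node of grade $h+1$ is active iff it has no active child with label $(h,0)$, by clause (a) of Definition 5.1. Recursion on $h$ thus gives a formula that defines the active nodes of grade $h$. By clause (b), $\alpha\in A_h$ iff the root at site $\alpha$ has an active child with label $(h,1)$. Hence $\N$ defines each $A_h$, and therefore $T_k$, $\PP_k$ and the maps $e^\alpha_k$. By clause (c), if $v\in T^\alpha_k$ is not the root, then $y_v$ is the unique certified string with an active child labelled $(k,e^\alpha_k(v))$. So the map $v\mapsto y_v$ on $T_k$ is definable.

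Finally, $p\in\PP_k$ belongs to $G_k$ iff, at each site in its domain and for each $v\in t_p$,
\[
c^p_v=y_v\res\gamma_p\quad\text{and}\quad y_v\res(\beta+1)\notin B_\xi\ \text{ for all }\xi\in a_p\text{ and }\beta\geq\gamma_p.
\]
Necessity is clear. Conversely, suppose $p$ has this property. Any member of $G_k$ has an extension $p'\in G_k$ whose lengths and forests include those of $p$ at every site of $p$. Adding the promises of $p$ to $p'$ gives a common extension of $p$ and $p'$. So $p$ is compatible with all of $G_k$, and hence $p\in G_k$.\qed

\head{5.8.~Theorem.}\textit{There are recursive sequences $\langle\eta_n\rangle$ and $\langle\chi_n\rangle$ for which the following holds. If $(\M,\X)$ is a countable model of $\GBC+\WC$ with $\M\models V=L$, then there is $\N\models\ZFG$ with $L^{\N}=\M$.}

\pf Fix $n$, and let $d=d(\varphi_n)$. Every tuple from $\N$ lies in $\N[S]$ for some layer $S=T(\theta,m,d)$: choose $m\geq d$ with the tuple in $\N_m$, and choose $\theta$ above the sites that occur in its name. Note that the rank of $S$ does not depend on the tuple. This is what makes the formulae below independent of the parameters.

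\medskip\noindent\textit{The formula $\chi_n$.} Let $\chi_n(\alpha,z,w)$ say that $w=(y,\theta,\A,g)$, where $g$ is a filter on a poset $\A\in L$, and that $z$ is the value under $g\times G_{d+1}^{\geq\theta}$ of the $<_L$-least $(\A\times\PP_{d+1}^{\geq\theta})$-name whose value satisfies $\varphi_n(\alpha,\cdot,y)$. This is an $\in$-formula, by Lemma 5.7. Given $y\in\N[S]$, take $\A=\PP_{m+1}^{<\theta}$ and $g=G_{m+1}^{<\theta}$. The values of the names in question are then the elements of $\N[S^+]$. So Theorem 5.5 gives $(3_n)$, for any choice of the classes $A_k$.

\medskip\noindent\textit{The class $R_n$.} Let $z,y\in\N[S]$, and put $Z=\{\alpha:\N\models\varphi_n(\alpha,z,y)\}$. By $(\nabla)$, $Z$ is defined by $\varphi_n^*$ in
\[
\N[S^{+d}]=\M[G_{2d}^{\geq\theta}][g],\qquad\text{where }g=G_{m+d}^{<\theta}.
\]
This is a generic extension of $\M[G_{2d}^{\geq\theta}]$ by the set forcing $\A=\PP_{m+d}^{<\theta}$. The bounding classes $\N[S^{+i}]$, for $i\leq d$, are defined in it from the classes $\PP_{d+i}$ and $G_{2d}^{\geq\theta}$ and the sets $\PP_{m+i}^{<\theta}$ and $G_{m+i}^{<\theta}$. Collect these sets, together with $\theta,z,y$, into one parameter $u$. Then $Z$ is defined in $\N[S^{+d}]$ by a formula $\psi_n(\alpha,u)$ that depends only on $n$, with class parameters $\PP_d,\dots,\PP_{2d}$ and $G_{2d}^{\geq\theta}$.

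Let $R_n$ consist of all pairs $((\theta,\A,r,\tau),\alpha)$, where $\theta$ is any ordinal and $\A\in M$ is any poset, such that $r$ forces $\psi_n(\check\alpha,\tau)$ in $\A$ over $\M[G_{2d}^{\geq\theta}]$. Set forcing for a fixed formula is uniformly definable, so $R_n\in\X[G_{2d}]$. Moreover, $R_n$ is determined by $A_0,\dots,A_{2d-1}$ and $G_{2d}$. If $\tau$ is a name for $u$, then
\[
Z=\bigcup_{r\in g}(R_n)_{(\theta,\A,r,\tau)}.
\]
Suppose that $H$ is $\N$-definable and cohesive for $R_n$. By Collection, one bound serves for all the sections in this union. So $H$ is cohesive for $Z$.

\medskip\noindent\textit{The choice of the $A_k$.} Fix a recursive strictly increasing sequence with $K_n\geq2d(\varphi_n)$. We choose $G_k$ and $A_k$ by recursion on $k$. Suppose $A_0,\dots,A_{k-1}$ and $G_k$ have been chosen. If $k$ is not one of the $K_n$, put $A_k=\varnothing$. If $k=K_n$, then $R_n$ is already determined and belongs to $\X[G_k]$. By Lemma 2.3.2, choose an unbounded $H_n\subseteq H_{n-1}$ in $\X[G_k]$ that is cohesive for $R_n$, where $H_{-1}=\Ord$. Let $A_k\in\X$ code, by means of $<_L$, a $\PP_k$-class name for $H_n$. Now $\PP_{k+1}$ is determined, and we extend $G_k$ to $G_{k+1}$.

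Let $\eta_n(x)$ say that $x$ belongs to the value under $G_{K_n}$ of the class name coded by $A_{K_n}$. By Lemma 5.7, this is an $\in$-formula that can be computed from $n$, and it defines $H_n$ in $\N$. So $(1_n)$ and $(2_n)$ hold. Corollary 5.6 supplies the remaining axioms.\qed

From now on $\ZFG$ is formed with these formulae. If $\ZFC+\Lambda$ is consistent, then so is $\ZFC+\Lambda+V=L$, and Theorem 2.2.2 provides a pair $(\M,\X)$ as above. Thus Theorems 3.2 and 5.8 prove Theorem A.

\sect{6.~THE NECESSITY OF THE LEVY SCHEME}

The use of Theorem 2.1.2 in the next proof follows Kaufmann \cite{Kaufmann} and Enayat \cite{Bogota}.

\head{6.1.~Theorem.}\textit{If $T\supseteq\ZFC^-$ is a theory in the language $\{\in\}$ with the MacDowell--Specker property, then $T\vdash\sigma^L$ for every $\sigma\in\ZFC+\Lambda$.}

\pf Given a completion of $T$, take a model $\N$ of it as in Theorem 2.1.2. Let $\N'$ be an elementary end extension of $\N$ with a new ordinal $\gamma$. Then $\gamma$ is above all the old ordinals. It suffices to show that $L^{\N}\models\ZFC+\Lambda$. As usual, $L^{\N}\models\ZFC^-$.

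Suppose Power Set fails in $L^{\N}$. In $\N$, let $\alpha$ be least such that the constructible functions $\alpha\to2$ form a proper class. Then $\alpha$ is a limit ordinal, and the constructible functions $\beta\to2$ with $\beta<\alpha$ form a set $b$, which is a ranked tree. By elementarity, $\N'$ has a constructible $x:\alpha\to2$ that is not in $L_\gamma$. In particular $x\notin N$. The proper initial segments of $x$ are members of $b$, so they lie in $N$ and form a branch of $b$. This branch is definable in $\N$, so its union is an element of $N$. That element has the same members as $x$, a contradiction. Hence $L^{\N}\models\ZFC$.

Let $\X$ consist of the $\N$-definable classes $A\subseteq L$ such that $A\cap L_\beta\in L$ for all $\beta$. We claim that $(L^{\N},\X)\models\GBC$. For a given formula and classes $\bar A$ from $\X$, Collection in $\N$ gives arbitrarily large $\beta$ such that $(L_\beta,\in,\bar A\cap L_\beta)$ reflects the formula. These structures belong to $L$, so the class defined by the formula is in $\X$. The image of a set under a function in $\X$ is bounded, by Collection, and so it is a set of $L$. Global choice is given by $<_L$.

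Finally, let $\tau\in\X$ be a tree of height $\Ord$ whose levels are sets. Its definition gives a tree in $\N'$ with the same levels at the old ordinals. The predecessors of a node on level $\gamma$ determine a branch $B$ of $\tau$, which is definable in $\N$. For each $\beta$, $B\cap L_\beta$ is the set of predecessors in $L_\beta$ of one sufficiently high node. So $B\in\X$, and $\WC$ holds. By Theorem 2.2.2, $L^{\N}\models\Lambda$.\qed

\head{6.2.~Corollary.}\textit{For every $\in$-sentence $\sigma$, $\ZFG\vdash\sigma^L$ iff $\ZFC+\Lambda+V=L\vdash\sigma$. Consequently the following are equivalent:}

\medskip\noindent$(i)$ \textit{Some consistent extension of $\ZFC^-$ in the language $\{\in\}$ has the MacDowell--Specker property.}

\medskip\noindent$(ii)$ \textit{$\ZFG$ is consistent.}

\medskip\noindent$(iii)$ \textit{$\ZFC+\Lambda$ is consistent.}

\pf The right-to-left direction of the first assertion follows from Theorems 3.2 and 6.1. If $\ZFC+\Lambda+V=L$ does not prove $\sigma$, then Theorem 2.2.2 gives a countable $(\M,\X)\models\GBC+\WC$ with $\M\models V=L+\neg\sigma$. Theorem 5.8 then gives a model of $\ZFG+\neg\sigma^L$. The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ are Theorem A, and $(i)\Rightarrow(iii)$ follows from Theorem 6.1.\qed

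This completes the proof of Theorem B. By Kaufmann's theorem, $\ZFG$ refutes Power Set, so that axiom cannot be restored. Two questions remain open. The first asks whether the other half of the main theorem of \cite{PAI} carries over. The second arises because the axioms of $\ZFG$ refer to a particular coding.

\head{6.3.~Question.}\textit{Does every model of $\ZFG$ that expands to a model of $\mathrm{ZFGI}$ have an inductive partial satisfaction class?}

\head{6.4.~Question.}\textit{Is there a consistent extension of $\ZFC^-$ with the MacDowell--Specker property whose axioms are natural combinatorial principles?}

\end{document}
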